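# A short proof of the Meng–Yu theorem on quadratic fusion categories of rank six, and removal of the multiplicity bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meng and Yu proved that a spherical $(\mathbb Z/2)^2$-quadratic fusion category of rank six with multiplicities less than 20 has one of nine Grothendieck rings. We give a short proof based on one average of Frobenius–Schur indicators. In a separate final section we remove the bound on the multiplicities, which proves their conjecture. The restriction on multiplicities also holds for the group $\mathbb Z/4$.

## 1. Introduction

Let $\mathcal C$ be a spherical fusion category over an algebraically closed field of characteristic 0. Suppose its simple objects are a group $G$ of four invertible objects and two further objects $X,Y$ forming one $G$-orbit.

Let $\{1,h\}$ be the stabilizer of $X$ and $Y$, and fix $g\in G\setminus\{1,h\}$. By duality, $\{1,h\}$ is also their stabilizer under right multiplication. Hence the Grothendieck ring $K(\mathcal C)$ is commutative, and
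$$gX=Y,\qquad XX^*=YY^*=1+h+mX+nY .$$
We label $X,Y$ so that $m\ge n$. If $X^*=Y$ then $m=n$, because $XX^*$ is self-dual. For $G=(\mathbb Z/2)^2$ the ring is called $R(m,n)\cong R(n,m)$ if $X^*=X$, and $R'(m)$ if $X^*=Y$.

**Theorem A** (Meng–Yu [MY]). *If $G\cong(\mathbb Z/2)^2$ and $m,n<20$, then $K(\mathcal C)$ is one of*
$$R(0,0),\ R(1,0),\ R(2,0),\ R(2,2),\ R(4,4),\ R(6,4),\ R'(0),\ R'(2),\ R'(4).$$
*The six rings other than $R(2,2)$, $R(4,4)$ and $R'(4)$ are realized by the categories listed in §4. In particular, $R'(2)$ is realized by the $\mathbb Z/2$-de-equivariantization of a near-group category of type $(\mathbb Z/2\times\mathbb Z/4)+8$.*

The first assertion amounts to
$$(m,n)\in\{(0,0),(1,0),(2,0),(2,2),(4,4),(6,4)\}.\tag{1}$$

### Previous work

To my knowledge, [MY] contains the only proof and the best previous result. It follows the indicator method of Ostrik [Os], Larson [La] and [EIP].

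That proof decomposes the objects induced from $G$ to the Drinfeld center, determines their twists, and treats four cases according to self-duality and the sign of $\nu_2(g)$. It uses Larson's bounds on sums of roots of unity, estimates for Euler's function, Ostrik's classification in rank three, and Schopieray's conductor bound [S2]. To identify $R'(2)$, it computes an $18\times18$ $S$-matrix. Infinite families of solutions of Pell equations remain, and [MY] conjectures that they do not occur.

### What is new

**A short proof of Theorem A (§§2–4).** It needs none of the steps just listed. The list (1) is read off from a single inequality, Lemma 1.

That inequality is due to Schopieray: it is contained in the proof of [S2, Theorem 5.1], as noted in [S2, §6]. His proof uses the congruence subgroup theorem, Galois symmetry and induced representations of $SL_2(\mathbb Z/\ell^a)$. We prove it in a few lines without these tools.

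To identify $R'(2)$ we use a sign argument for $\nu_2$, which Schopieray, Wang and Yu [SWY] used for cyclic near-groups. An operator-algebraic treatment of such de-equivariantizations is in [I2, §12].

**A proof of the conjecture (§5).** This section is not needed for Theorem A.

**Theorem B.** *Statement (1) holds for both groups $G$ of order four, with no bound on $m$ and $n$.*

We do not decide whether $R(2,2)$, $R(4,4)$ and $R'(4)$ are categorifiable.

## 2. An average of indicators

Fusion categories are defined over $\overline{\mathbb Q}$, so we work over $\mathbb C$. In this section $\mathcal C$ is any spherical fusion category.

The letter $Z$ runs over the simple objects of the center $\mathcal Z(\mathcal C)$, and $F$ is the forgetful functor. The twists $\theta_Z$ are roots of unity. Put
$$\delta_Z=\dim Z/\dim\mathcal C .$$
Then $\sum_Z\delta_Z^2=1$, since $\dim\mathcal Z(\mathcal C)=(\dim\mathcal C)^2$ [EGNO]. We use two standard facts.

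**(F1)** [NS1, Theorem 4.1]. The indicator $\nu_k(V)$ is the trace of the rotation operator on $\operatorname{Hom}(\mathbf 1,V^{\otimes k})$. The $k$-th power of this operator is the identity, so $\nu_k(V)\in\mathbb Q(\zeta_k)$. For simple $V$,
$$\nu_k(V)=\sum_Z[FZ:V]\,\delta_Z\,\theta_Z^k .$$

**(F2)** [Os, Theorems 2.5 and 2.13]. Each ring homomorphism $\psi:K(\mathcal C)\to\mathbb C$ determines a simple object $Z_\psi$ with
$$\theta_{Z_\psi}=1,\qquad \delta_{Z_\psi}=1/f_\psi,\qquad\text{where } f_\psi=\sum_{V\text{ simple}}|\psi(V)|^2 .$$
Distinct homomorphisms give distinct objects.

Recall that the conductor $c$ of $\mathbb Q(\sqrt t)$ has the property that $\sqrt t\in\mathbb Q(\zeta_k)$ exactly when $c\mid k$. For squarefree $t\equiv2,3\pmod4$ it equals $4t$.

**Lemma 1.** *Suppose all dimensions in $\mathcal C$ lie in a real quadratic field $\mathbb Q(\sqrt t)$ of conductor $c$, and $\dim\mathcal C\notin\mathbb Q$. Write $\delta_Z=a_Z+b_Z$ with $a_Z\in\mathbb Q$ and $b_Z\in\mathbb Q\sqrt t$. Then*
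$$\sum_{\theta_Z=1}b_Z^2\le\frac1{2c}.$$

*Proof.* The character $\dim$ of $K(\mathcal Z(\mathcal C))$ differs from its Galois conjugate, because the object induced from $\mathbf 1$ has dimension $\dim\mathcal C$. Distinct characters of a fusion ring are orthogonal, so $\sum(a_Z^2-b_Z^2)=0$. The rational part of $\sum\delta_Z^2=1$ gives $\sum(a_Z^2+b_Z^2)=1$. Hence $\sum b_Z^2=\frac12$.

Put $y_k=\sum_Zb_Z\delta_Z\theta_Z^k$. Since dimension is additive, $b_Z$ is a fixed linear combination of the multiplicities $[FZ:V]$ with coefficients in $\mathbb Q\sqrt t$. By (F1), $y_k\in\sqrt t\,\mathbb Q(\zeta_k)$.

Let $\tau:\overline{\mathbb Q}\to\mathbb Q$ be the $\mathbb Q$-linear map sending a number to the mean of its Galois conjugates. Then $\tau(b_Z\delta_Z)=b_Z^2$. If $c\nmid k$, some automorphism fixes $\zeta_k$ and negates $\sqrt t$, so $\tau(y_k)=0$. Taking $N$ divisible by $c$ and by the orders of all twists, we get
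$$\sum_{\theta_Z=1}b_Z^2=\tau\Big(\frac1N\sum_{k=1}^Ny_k\Big)=\tau\Big(\frac1N\sum_{k=1}^{N/c}y_{ck}\Big)=\frac1c\sum_{\theta_Z^c=1}b_Z^2\le\frac1{2c}.\qquad\blacksquare$$

## 3. The list of rings

Return to the setting of §1, with $G$ either group of order four. Put
$$q=m+n,\qquad r=m-n,\qquad \Delta_x=\sqrt{x^2+8}.$$
For an integer $x\ge0$, the number $\Delta_x$ is rational only if $x=1$. The pairs with $q\le1$ appear in (1), so assume $q\ge2$.

A fusion category whose simple objects have only two Frobenius–Perron dimensions is Galois conjugate to a pseudo-unitary one [S1, Lemma 3.1]. So, as in [MY], we may assume that dimensions are Frobenius–Perron dimensions. Then
$$\dim X=\dim Y=d=\tfrac12(q+\Delta_q),\qquad \dim\mathcal C=4+2d^2=2d\Delta_q\notin\mathbb Q .$$
If $FZ$ has $\alpha_Z$ invertible and $\beta_Z$ non-invertible simple summands, counted with multiplicity, it follows that
$$8\delta_Z=\alpha_Z+\frac{4\beta_Z-q\alpha_Z}{\Delta_q}.\tag{2}$$

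**Four objects of twist 1.** The ring $K(\mathcal C)$ has the following four characters sending $h$ to $1$:
$$\psi_\pm:\ g\mapsto1,\ X\mapsto\tfrac12(q\pm\Delta_q),\qquad\quad \psi'_\pm:\ g\mapsto-1,\ X\mapsto\tfrac12(r\pm\Delta_r).$$
When $X^*=Y$ we have $r=0$, and the last value must be replaced by $\pm i\sqrt2$. This does not change $f_\psi=4+2|\psi(X)|^2$. By (F2) there are distinct simple objects $Z_\pm,Z'_\pm$ of twist 1 with
$$8\delta_{Z_\pm}=1\mp\frac q{\Delta_q},\qquad 8\delta_{Z'_\pm}=1\mp\frac r{\Delta_r}.\tag{3}$$

Comparing (2) and (3) for $Z_-$ gives $\alpha=1$ and $4\beta=2q$. So $q$ and $r$ are even. The same comparison for $Z'_+$ shows:
$$\text{if }r=0\text{ then }4\mid q;\qquad\text{if }r>0\text{ then }\mathbb Q(\Delta_r)=\mathbb Q(\Delta_q).\tag{4}$$

**The inequality.** Let $t$ be the squarefree part of $(q/2)^2+2$. Then $t\equiv2,3\pmod4$, so $\mathbb Q(\Delta_q)=\mathbb Q(\sqrt t)$ has conductor $4t$. Lemma 1 and (3) give
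$$\boxed{\ \frac{q^2}{q^2+8}+\frac{r^2}{r^2+8}\le\frac4t\ }\tag{5}$$

**The case $n=0$.** Here $1,h,X$ span a fusion subcategory, on which the numbers $f_{\psi_\pm}$ are halved. Lemma 1 for this subcategory gives $q^2/(q^2+8)\le1/t\le1/2$. So $(m,n)=(2,0)$.

**The case $n>0$.** Now $r<q$, and (4) forces $q\ge4$. The left side of (5) is therefore at least $2/3$, so $t\in\{2,3,6\}$.

* If $t=6$, equality holds in (5). So $(q,r)=(4,0)$ and $(m,n)=(2,2)$.
* If $t=2$, then by (4) both $q$ and $r$ are among the solutions $x=0,8,48,\dots$ of $x^2+8=2v^2$. So $(m,n)=(4,4)$ or $q\ge48$.
* If $t=3$, then $q/2$ is odd. By (4), both $q$ and $r$ are among the solutions $x=2,10,38,\dots$ of $x^2+8=3v^2$. Since $r\ge10$ would violate (5), we have $r=2$. So $(m,n)=(6,4)$ or $q\ge38$.

Thus (1) holds unless
$$t=2,\ q\ge48,\qquad\text{or}\qquad t=3,\ r=2,\ q\ge38.\tag{6}$$
In both cases $m=(q+r)/2\ge20$. This proves the first assertion of Theorem A. $\blacksquare$

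## 4. The realizations

Five of the rings come from previously known categories, exactly as in [MY].

* For $k=0,1,2$, we have $R(k,0)=K(\mathrm{Vec}_{\mathbb Z/2}\boxtimes\mathcal A_k)$, with $\mathcal A_k$ a near-group category of type $\mathbb Z/2+k$. One can take Ising, $\operatorname{Rep}(S_3)$ and the even part of $E_6$.
* $R'(0)$ is the ring of the subcategory of $\mathrm{Ising}\boxtimes\mathrm{Vec}_{\mathbb Z/4}$ generated by $V\boxtimes a$, where $V$ is the non-invertible simple object and $a$ generates $\mathbb Z/4$. This category is a $\mathbb Z/2$-extension of its pointed part.
* $R(6,4)$ is the ring of Edie-Michell's category $\mathcal C_{4,8,4}$. Its center is the product of $\mathcal C(\mathfrak{sl}_4,8)^0_{\mathbb Z/4}$ and a pointed modular category on $(\mathbb Z/2)^2$ [EM, Theorem 5.2].

It remains to realize $R'(2)$. Let $A=\mathbb Z/2\times\mathbb Z/4$, and let $\mathcal N$ be a unitary near-group category of type $A+8$. Such categories exist [EG], and the one used in [MY] is among them. The simple objects are the elements of $A$ and one object $W$ of dimension $4+2\sqrt6$.

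We need one fact about the center [I1, EG]. The functor $F$ identifies the group of invertible objects of $\mathcal Z(\mathcal N)$ with $A$, and the lift $\hat a$ of $a\in A$ has twist $\langle a,a\rangle$, for a non-degenerate symmetric bicharacter $\langle\,,\rangle$ on $A$.

**Proposition 2.** *The center $\mathcal Z(\mathcal N)$ has a unique Tannakian subcategory $\operatorname{Rep}(\mathbb Z/2)$. The corresponding de-equivariantization $\mathcal A$ of $\mathcal N$ has $K(\mathcal A)\cong R'(2)$.*

*Proof.* Let $y\in A$ have order 4. The element $2y$ pairs trivially with the 2-torsion of $A$, so non-degeneracy gives $\langle2y,y\rangle=-1$. Thus $\langle y,y\rangle=\pm i$, and $A$ is the orthogonal sum of $\mathbb Zy$ and a group of order 2. It follows that $\hat y^2$ is the only nontrivial invertible object of twist 1. It generates $\operatorname{Rep}(\mathbb Z/2)$, and its double braiding with $\hat y$ is $(\pm i)^4=1$.

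We use the standard description of de-equivariantization [EGNO, §8.23], [ENO, Proposition 2.10]. We have $\mathcal N\simeq\mathcal A^{\mathbb Z/2}$, and $\mathcal Z(\mathcal A)$ is the de-equivariantization of the centralizer of $\hat y^2$. The dominant functor $\Phi:\mathcal N\to\mathcal A$ satisfies
$$\operatorname{Hom}(\Phi V,\Phi V')\cong\operatorname{Hom}\big(V,\ V'\oplus(2y)\otimes V'\big).$$

So the simple objects of $\mathcal A$ are the group $A/\{0,2y\}\cong(\mathbb Z/2)^2$ and the two summands $X,Y$ of $\Phi W$. The $\mathbb Z/2$-action interchanges $X$ and $Y$, because $W$ is simple. Hence $\nu_2(X)=\nu_2(Y)$, and both objects have dimension $d=2+\sqrt6$. Since $d$ is irrational and $d^2=2+4d$, the object $XY^*$ has an invertible summand. Thus $X,Y$ form one orbit, and $m+n=4$.

The object $\hat y$ descends to an invertible $J\in\mathcal Z(\mathcal A)$ with $J^2\cong\mathbf 1$ and $\theta_J=\pm i$. Its double braiding with any simple $Z$ is $\pm1$, so $\theta_{J\otimes Z}^2=-\theta_Z^2$. By (F1),
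$$\nu_2(FJ\otimes X)=-\nu_2(X).$$
But $FJ\otimes X$ is $X$ or $Y$, so $\nu_2(X)=0$. Hence $X$ is not self-dual, and $K(\mathcal A)\cong R'(2)$. $\blacksquare$

This completes the proof of Theorem A.

## 5. Removing the bound

To prove Theorem B we exclude the two families (6). We keep the notation of §3.

### 5.1. The third indicator

The anticommutation relation in the next proof is an analogue of the Weyl relations for near-group categories in [I2].

**Lemma 3.** $\operatorname{Re}\big(\nu_3(X)+\nu_3(Y)\big)\le q/4$.

*Proof.* Take $\mathcal C$ strict and let $V\in\{X,Y\}$. Choose isomorphisms $\lambda:V\to V\otimes h$ and $\mu:h\otimes V\to V$, and put
$$e=(1\otimes\mu)(\lambda\otimes1)\in\operatorname{End}(V\otimes V).$$
By the interchange law, $e^2=(1\otimes\mu')(\lambda'\otimes1)$ for isomorphisms $\lambda':V\to V\otimes h\otimes h$ and $\mu':h\otimes h\otimes V\to V$. Since $h\otimes h\cong\mathbf 1$ and $V$ is simple, $e^2$ is a nonzero scalar. Rescale so that $e^2=1$.

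Let $e_1=e\otimes1$ and $e_2=1\otimes e$ in $\operatorname{End}(V^{\otimes3})$. Both $e_1e_2$ and $e_2e_1$ have the form
$$(1\otimes1\otimes\mu)(1\otimes\phi\otimes1)(\lambda\otimes1\otimes1),$$
with $\phi$ in the one-dimensional space $\operatorname{Hom}(h\otimes V,V\otimes h)$. So they are proportional. As $e_1^2=1$, we get $e_1e_2=\pm e_2e_1$.

The right partial trace of $e$ factors through $\operatorname{Hom}(h,\mathbf 1)=0$. Hence $e_1$, $e_2$ and $e_1e_2$ have categorical trace zero. If $e_1$ and $e_2$ commuted, the image of the idempotent $\frac14(1+e_1)(1+e_2)$ would have dimension $d^3/4$. This number has norm $-1/2$, so it is not an algebraic integer. Therefore $e_1e_2=-e_2e_1$, and $(e_1-e_2)^2=2$.

Let the $e_i$ act on $M_V=\operatorname{Hom}(\mathbf 1,V^{\otimes3})$ by composition. The rotation $\varrho$ moving the first factor to the end satisfies $\varrho e_2=e_1\varrho$. So the idempotent $\Pi=\frac13(1+\varrho+\varrho^2)$ satisfies $\Pi(e_1-e_2)\Pi=0$. The invertible operator $e_1-e_2$ thus maps the image of $\Pi$ into its kernel, and
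$$\tfrac13\big(\dim M_V+2\operatorname{Re}\nu_3(V)\big)=\operatorname{rank}\Pi\le\tfrac12\dim M_V .$$
Hence $\operatorname{Re}\nu_3(V)\le\frac14\dim M_V$. Finally, $\dim M_X+\dim M_Y=q$. $\blacksquare$

### 5.2. Two operator bounds

Let $\chi$ be a quadratic Dirichlet character of conductor $c$, and let $c\mid N$. In $SL_2(\mathbb Z/N)$ put
$$S=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad T=\begin{pmatrix}1&1\\0&1\end{pmatrix},\quad U=S^{-1}TS=\begin{pmatrix}1&0\\-1&1\end{pmatrix},\quad D_k=\begin{pmatrix}k&0\\0&k^{-1}\end{pmatrix}.$$
Fix a unitary representation of this group. Let $P$ be the orthogonal projection onto the vectors $v$ with $Tv=v$ and $D_kv=\chi(k)v$ for all units $k$. Put $H_j=PU^jP$.

Part (a) below is due to Schopieray [S2, §§4–5]. We reprove it by the averaging used in Lemma 1.

**Lemma 4.**

(a) $\|PSP\|=\|H_1\|\le c^{-1/2}$.

(b) *If $c=8$, $\chi(\pm3)=-1$ and $9\mid N$, then* $\big\|3H_1+\frac12(H_3+H_{-3})\big\|\le1/\sqrt2$.

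*Proof.* (a) Since $TUT=S^{-1}$, we have $H_1=(PSP)^*$. Let $k$ be a unit with $k\equiv1$ modulo $\gcd(j,N)$. Choose $x$ with $xkj=1-k$ in $\mathbb Z/N$. Then $U^jD_k=T^xU^{kj}T^{-x/k}$, so
$$H_{kj}=\chi(k)H_j.\tag{7}$$

If $\ell\mid N$ and $c\nmid\ell$, there is a unit $k\equiv1\pmod\ell$ with $\chi(k)=-1$. By (7), the $H_j$ with $\gcd(j,N)=\ell$ then sum to zero. With the projection $E=\frac1N\sum_{j\bmod N}T^j$, we obtain
$$(ESP)^*(ESP)=\frac1N\sum_{j\bmod N}H_j=\frac1N\sum_{\substack{j\bmod N\\ c\,\mid\, j}}H_j .$$
This has norm at most $1/c$. Since $P=PE$, part (a) follows.

(b) Write $N=3^aN'$ with $3\nmid N'$. The group is $SL_2(\mathbb Z/3^a)\times SL_2(\mathbb Z/N')$. Accordingly $H_j=H_j'H_j''$, where $H'_j$ is defined from the first factor and the trivial character, and $H''_j$ from the second factor and $\chi$. By (7) and (a), $H''_{\pm3}=-H''_1$ and $\|H_1''\|\le1/\sqrt8$. It therefore suffices to show that
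$$L=3H_1'-\tfrac12(H_3'+H_{-3}')$$
has norm at most 2.

For $i=0,1,2$, let $\Gamma_i\subset SL_2(\mathbb Z/3^a)$ be the subgroup of matrices whose lower left entry is divisible by $3^i$. Let $Q_i$ be the average over $\Gamma_i$, so that $Q_0\le Q_1\le Q_2$ are orthogonal projections. Let $B$ be the upper triangular subgroup. Then $H_j'$ is the average over $BU^jB$.

We have $[\Gamma_0:\Gamma_1]=4$ and $\Gamma_0\setminus\Gamma_1=BUB$. We also have $[\Gamma_1:\Gamma_2]=3$ and $\Gamma_1\setminus\Gamma_2=BU^3B\cup BU^{-3}B$, because every unit modulo $3^a$ is a square up to sign. These last two double cosets are inverse to each other, so they have equal size. Therefore
$$4Q_0=Q_1+3H_1',\qquad 3Q_1=Q_2+H_3'+H_{-3}' .$$
So $L=4Q_0-\frac52Q_1+\frac12Q_2$. This operator is self-adjoint with eigenvalues among $2,-2,\frac12,0$. $\blacksquare$

### 5.3. Proof of Theorem B

Let $t\in\{2,3\}$, and let $N$ be divisible by 72 and by the orders of all twists. Let $\sigma_k$ be the automorphism $\zeta_N\mapsto\zeta_N^k$. The character $\chi(k)=\sigma_k(\sqrt t)/\sqrt t$ has conductor $4t$. We now use the modular representation of the center.

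**(F3)** The group $SL_2(\mathbb Z/N)$ acts unitarily on the space with orthonormal basis $\{Z\}$. Here $T$ acts by the twists, and $S$ acts by the normalized $S$-matrix, which is symmetric with entries in $\mathbb Q(\zeta_N)$ [NS2, Theorems 6.7 and 7.1]. Applying $\sigma_k$ to the entries gives $\sigma_k(S)=D_kS=SD_k^{-1}$ [DLN, Theorem II and §4]. For real $\psi$, the construction of $Z_\psi$ gives $S_{Z_\psi,Z}=\psi(FZ)/f_\psi$ [Os, §2.3].

Put $w=Z_+-Z_-$, so that $Tw=w$ and $\|w\|^2=2$. Since $\psi_+=\dim$ and $\psi_-$ is its Galois conjugate,
$$Sw=2\sum_Zb_ZZ.\tag{8}$$
These coordinates lie in $\mathbb Q\sqrt t$. Hence $SD_k^{-1}w=\sigma_k(Sw)=\chi(k)Sw$, and so $Pw=w$. If $r>0$, the characters $\psi'_\pm$ are also conjugate in $\mathbb Q(\sqrt t)$, and the same argument applies to $w'=Z'_+-Z'_-$.

**The case $t=2$.** For odd $j>0$ we have $\sum_{x\in G}\nu_j(x)=1$, because $G$ is a 2-group. Since $a_Z=\alpha_Z/8$, (F1) gives
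$$\sum_Za_Z(a_Z+b_Z)\theta_Z^j=\tfrac18 .$$
Apply $\sigma_k$ with $\chi(k)=-1$. Multiplication by $k$ permutes the odd residues modulo $N$, so the same identities hold with $-b_Z$ in place of $b_Z$. Thus $\sum a_Zb_Z\theta_Z^j=0$ for odd $j$. Now (8), (2) and (F1) give, for odd $j>0$,
$$\langle H_jw,w\rangle=\langle T^jSw,Sw\rangle=4\sum_Zb_Z\delta_Z\theta_Z^j=\frac{4\nu_j(X)+4\nu_j(Y)-q}{2\Delta_q}.$$

For $j=1$ this equals $-q/(2\Delta_q)$. For $j=3$ its real part is at most 0, by Lemma 3. Since $H_{-3}=H_3^*$, Lemma 4(b) yields
$$\frac{3q}{2\Delta_q}\le\frac{\|w\|^2}{\sqrt2}=\sqrt2 .$$
So $9q^2\le8(q^2+8)$, that is, $q\le8$.

**The case $t=3$, $r=2$.** By (8), (3) and the symmetry of $S$,
$$\langle Sw,w\rangle=-\frac q{2\Delta_q},\qquad\langle Sw,w'\rangle=\langle Sw',w\rangle=-\frac1{\sqrt{12}}.$$

The function $\psi'_+/f_{\psi'_+}$ takes the values $\pm\big(\frac18-\frac1{8\sqrt3}\big)$ on $G$ and $\pm\frac1{4\sqrt3}$ on $X,Y$. By (2) and (3), $FZ'_+$ has exactly one invertible summand. So the irrational part of $S_{Z'_+,Z'_+}$ is $\kappa/(8\sqrt3)$ for an odd integer $\kappa$. The rows of $S$ indexed by $Z'_\pm$ are Galois conjugate and $S$ is symmetric, so
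$$\langle Sw',w'\rangle=\frac{4\kappa}{8\sqrt3}=\frac{\kappa}{\sqrt{12}}.$$

By Lemma 4(a), $|\langle Sv,v\rangle|\le\|v\|^2/\sqrt{12}$ for every $v$ in the span of $w$ and $w'$. Taking $v=w'$ gives $|\kappa|\le2$, so $\kappa=\pm1$. Taking $v=3w+w'$ gives
$$\frac{9\sqrt3\,q}{\Delta_q}+6-\kappa\le20 .$$
So $27q^2\le25(q^2+8)$, that is, $q\le10$.

Both families in (6) are excluded, which proves Theorem B. $\blacksquare$
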